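\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1.3in,vmargin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\chr}{char}

\begin{document}

\title[Commuting elements in filtered deformations]
{Commuting elements in filtered deformations of three-variable
polynomial algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bell and Li classified the filtered deformations of a polynomial ring in
three variables and deduced that in positive characteristic they satisfy
a polynomial identity. We give a short, self-contained proof of the
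latter theorem that needs no classification, no central elements and no
machine computation. One application of the Jacobi identity produces two
independent commuting elements, and a counting argument produces a
third. The same application of the Jacobi identity also gives a short
proof of the classification.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns algebras that become commutative polynomial rings
once lower order terms are discarded. Let $K$ be a field and let $A$ be
a $K$-algebra that is the union of finite-dimensional subspaces
\[
V_0\subseteq V_1\subseteq V_2\subseteq\cdots,
\qquad 1\in V_0,\quad V_iV_j\subseteq V_{i+j}.
\]
We call $A$ a \emph{filtered deformation} of the graded algebra
$\gr A=\bigoplus_m V_m/V_{m-1}$, where $V_{-1}=0$. The standard example
is the enveloping algebra of a finite-dimensional Lie algebra, and in
positive characteristic such an algebra satisfies a polynomial identity
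(is PI). Etingof \cite[Question 1.1]{Et} asked whether, in positive
characteristic, every filtered deformation of a finitely generated
commutative domain is PI.

Brown and Zhang \cite{BZ} settled the question for iterated Hopf Ore
extensions, and Bell \cite{Be} settled it in Krull dimension at most
two. Recently Bell and Li \cite[Theorem 1.1]{BL} proved the following
result, which they state for algebraically closed $K$.

\begin{thm}\label{thm:PI}
Over a field $K$ of positive characteristic, every filtered deformation
of a polynomial ring in three variables satisfies a polynomial identity.
\end{thm}

Their proof first sorts the deformations into ten families. One family
is covered by \cite{BZ}. In each of the others they find a non-scalar
central element; for two families this involves a computer search and a
specialization from characteristic zero. They then show that a
non-scalar central element forces a polynomial identity, using theorems
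of V\'amos and of Bell on subfields of division algebras.

Our purpose is to give a simpler proof. The point is that central
elements are not needed: $A$ is PI as soon as one of its generators
commutes with something other than a polynomial in that generator
(Proposition \ref{prop:criterion}). This follows by counting leading
monomials, and the weaker hypothesis can be checked by hand, in all
characteristics at once. The only fact about polynomial identities that
we use is that a matrix ring over a field satisfies one.

The classification is therefore not needed for Theorem \ref{thm:PI}, but
it follows quickly from the same calculation. Recall that the Ore
extension $S[x;\sigma,\delta]$ is the free left $S$-module on the powers
of $x$, with $xv=\sigma(v)x+\delta(v)$ for $v\in S$, where $\sigma$ is
an automorphism and $\delta$ is a $\sigma$-derivation. As in \cite{BL},
an iterated Ore extension
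$K[x_1][x_2;\sigma_2,\delta_2][x_3;\sigma_3,\delta_3]$ is of
\emph{unipotent type} if each $\sigma_i-\mathrm{id}$ is locally
nilpotent. It is \emph{filtration-compatible} if, for some positive
weights on the $x_i$, every term of each $[x_j,x_i]$ has smaller weight
than $x_ix_j$. Below, Greek letters denote scalars, $g,u,v\in K[x]$, and
$g^{[k]}$ is the coefficient of $\tau^k$ in $g(x+\tau)$, so that
$g^{[1]}=g'$.

\begin{thm}\label{thm:class}
Let $A$ be a filtered deformation of a polynomial ring in three
variables over an arbitrary field $K$. Then either
\begin{enumerate}
\item $A$ is a filtration-compatible iterated Ore extension of unipotent
type in three generators,
\end{enumerate}
or $A$ is presented by generators $x,y,z$, the relation $[x,y]=z$, and
one of the following pairs of relations.
\begin{enumerate}
\setcounter{enumi}{1}
\item $[x,z]=\beta y$, \ $[y,z]=u$.
\item With $g=\sum_{i=0}^3\gamma_ix^i$, $u$ at most quartic,
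$\delta\ne0$ and $\delta\gamma_3\in\{0,1\}$,
\begin{align*}
[x,z]&=\delta y^2+\delta\gamma_3(z-2xy)+g,\\
[y,z]&=u-(g'-2\delta\gamma_3^2x)y
 +(3\gamma_3x+\gamma_2-\delta\gamma_3^2)z.
\end{align*}
\item $[x,z]=z-2xy+\zeta$, \ $[y,z]=y^2+u$.
\item In characteristic $3$: $[y,z]=\gamma(\delta\gamma-\alpha)z$ and
\[
[x,z]=\delta y^2+\alpha z+\delta\gamma xy+\gamma x^3+\delta\gamma^2x^2
-\gamma(\delta\gamma-\alpha)^2x+\zeta .
\]
\item In characteristic $2$: the relations in {\rm(3)}, with $\beta y$
added to the right side of the first and $\beta\gamma_3y$ added to the
right side of the second.
\item In characteristic $2$:
$[x,z]=\delta y^2+z+\beta y+\gamma x^2+\gamma x+\zeta$, \
$[y,z]=\gamma z$.
\item In characteristic $2$: $[x,z]=\epsilon z+\beta y$, \
$[y,z]=\epsilon y^2+u$.
\item In characteristic $2$: $[x,z]=\epsilon z+g$, \
$[y,z]=\epsilon y^2+g'y+\sum_{k\ge2}\epsilon^{k-2}g^{[k]}z+u$.
\item In characteristic $2$: $[x,z]=\epsilon z$, \
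$[y,z]=\epsilon y^2+v(\epsilon y+z)+u$.
\end{enumerate}
\end{thm}

Each item is contained in the family with the same number in
\cite[Theorem 1.2]{BL}, so Theorem \ref{thm:class} implies that result.
Like Bell and Li, we do not address isomorphisms between the algebras
listed.

\begin{remark}
Although no result of the papers cited is assumed, we borrow several
ideas. The reweighting that leads to $[x,y]=z$, the degree bounds on the
other two relations, and the changes of variables in \S\ref{sec:class}
are taken from \cite{BL}; similar normalizations occur in Levy's work
\cite{Le} on family (4). The idea that $p^i$-th powers, for many $i$ at
once, force a centralizer to be large is due to Bell \cite{Be} and is
reused in \cite[Proposition 8.2]{BL}. Lemma \ref{lem:count} is an
averaged form of it, suggested by the interpolation determinants of
transcendence theory \cite{La}, and it is the averaging that lets us
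avoid division algebras. The elements in Lemma \ref{lem:H} are modelled
on the central elements of \cite{Le} and \cite[Lemmas 8.4 and 8.5]{BL},
with the polynomial in $x$ that makes them central left out. The
symmetric form in which we write the relations was suggested by algebras
defined by a potential, as in \cite{EG}.
\end{remark}

We proceed as follows. In \S\ref{sec:prelim} we choose generators and
separate two cases, and in \S\ref{sec:jacobi} we apply the Jacobi
identity. Theorem \ref{thm:class} is proved in \S\ref{sec:class} and
Theorem \ref{thm:PI} in \S\ref{sec:PI}. These last two sections are
independent of each other.

\section{Preliminaries for the proofs of Theorems \ref{thm:PI} and
\ref{thm:class}}\label{sec:prelim}

Let $A$ be a filtered deformation of a three-variable polynomial ring
$B=\gr A$. The \emph{degree} $\deg v$ of a nonzero $v\in A$ is the least
$m$ with $v\in V_m$, and its \emph{symbol} $\bar v$ is its class in
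$B_m=V_m/V_{m-1}$; we put $\deg 0=-\infty$. As $B$ is a commutative
domain, $A$ is a domain and
\begin{equation}\label{eq:deg}
\deg(uv)=\deg u+\deg v,\qquad \deg[u,v]\le\deg u+\deg v-1.
\end{equation}
The subalgebra $B_0$ is finite-dimensional and so equals $K$. Hence
$B_+/B_+^2$ has dimension three, and $B$ is generated by three
homogeneous elements, which must be algebraically independent. Elements
$x,y,z\in A$ whose symbols generate $B$ will be called
\emph{coordinates}. We label them so that their degrees, or
\emph{weights}, $a,b,c$ satisfy $1\le a\le b\le c$. The monomials
$x^iy^jz^k$ of weight at most $m$ form a basis of $V_m$, and the same is
true for any other fixed order of the three letters. Coefficients will
refer to the basis $x^iy^jz^k$.

We are free to change the filtration, and do so by the following
standard device.

\begin{lemma}\label{lem:weights}
Assign positive integer weights to $x,y,z$ so that the monomials
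occurring in $[x,y]$, $[x,z]$, $[y,z]$ have smaller weight than $xy$,
$xz$, $yz$ respectively. Then these weights define a filtration of $A$
whose associated graded ring is the polynomial ring on the symbols of
$x,y,z$. Moreover, the expansions of the three commutators are defining
relations for $A$.
\end{lemma}

\begin{proof}
Swapping two adjacent letters in a word changes it by a combination of
words of smaller weight. By induction on the weight, the three relations
reduce every word to its ordered rearrangement plus ordered monomials of
smaller weight. Both claims follow, since the ordered monomials are
linearly independent in $A$.
\end{proof}

Put $R=K[x]$. By \eqref{eq:deg} we have $[x,y]\in R+Ky+Kz$, and the only
monomials involving $z$ that can occur in $[x,z]$ and $[y,z]$ are $z$
and the $x^iz$, respectively. Suppose that $z$ occurs in $[x,y]$. Then
$c\le a+b-1$. Since $z$ appears at most once in each monomial just
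listed, Lemma \ref{lem:weights} allows us to raise its weight to
$a+b-1$. The symbol of $[x,y]$ is then a nonzero multiple of $\bar z$
plus an element of $K[\bar x,\bar y]$, so we can use $[x,y]$ as the
third coordinate. This leaves two cases.
\begin{itemize}
\item[] Case I: $[x,y]\in R+Ky$.
\item[] Case II: $[x,y]=z$ and $c=a+b-1$.
\end{itemize}

In Case II we write
\[
\partial=\ad_x,\qquad w=[y,z],\qquad N=R+Ry+Rz .
\]
Note that $\partial$ is an $R$-linear derivation with $\partial y=z$. We
have
\begin{equation}\label{eq:bounds}
\deg\partial z\le 2a+b-2,\qquad \deg w\le a+2b-2 .
\end{equation}
Thus $\partial z\in R+Ky+Kxy+Ky^2+Kz$ and $w\in Ky^2+N$. As $z=xy-yx$,
we may write
\begin{equation}\label{eq:dz}
\partial z=\delta y^2+\mu xy+\nu yx+\beta y+g,\qquad g\in R,
\end{equation}
with $\delta,\mu,\nu,\beta\in K$. If $\delta=0$, then
$\partial N\subseteq N$. If $\delta\ne0$, then \eqref{eq:bounds} gives
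$b\le2a-2$, so that $a\ge2$ and $g=\sum_{i=0}^3\gamma_ix^i$ is at most
cubic. Subtracting a scalar multiple of $x$ from $y$ fixes $z$, $N$ and
$\delta$, and subtracts the same multiple of $\partial z$ from $w$. We
therefore assume from now on that
\begin{equation}\label{eq:wN}
w\in N\quad\text{whenever}\quad\delta\ne0 .
\end{equation}

Finally, for $f\in R$ and a central indeterminate $\tau$, define
$f_1,f_2\in A$ by
\[
f(x+\tau y)=f+\tau f_1+\tau^2f_2+\cdots .
\]
Then $\deg f_i\le\deg f+i(b-a)$. The coefficients of $\tau$ and $\tau^2$
in $[x+\tau y,f(x+\tau y)]=0$ give
\begin{equation}\label{eq:taylor}
[y,f]=-\partial f_1,\qquad [y,f_1]=-\partial f_2 .
\end{equation}
If $L$ denotes left multiplication by $x$, then right multiplication by
$x$ is $L-\partial$, and $f_1$ is obtained by applying the divided
difference $(f(L)-f(L-\partial))/\partial$ to $y$. That is,
\begin{equation}\label{eq:hasse}
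f_1=f'y-f^{[2]}z+f^{[3]}\partial z-f^{[4]}\partial^2z+\cdots .
\end{equation}

\section{Filtered deformations in Case II}\label{sec:jacobi}

By \eqref{eq:hasse}, $g_1$ lies in $N$ if $\delta=0$ and in
$\delta\gamma_3y^2+N$ if $\delta\ne0$. Hence we can write
\begin{equation}\label{eq:n}
w+g_1=\kappa y^2+n,\qquad n=r+sy+tz,
\end{equation}
with $\kappa\in K$ and $r,s,t\in R$. Put $\lambda=\kappa+\nu$.

\begin{prop}\label{prop:tri}
In Case II one of the following holds.
\begin{enumerate}
\item[(a)] $\lambda=0$, \ $\mu=\nu=-\kappa$, and $\partial n=0$.
\item[(b)] $\lambda\ne0$, \ $\delta=\kappa=0$, and
$\partial z=\mu z+\beta y+g$.
\item[(c)] $\lambda\ne0$, \ $\delta\ne0$, and $w=\theta z$ for some
$\theta\in K$.
\end{enumerate}
\end{prop}

\begin{proof}
The Jacobi identity says that $\partial w=[y,\partial z]$. By
\eqref{eq:dz} and \eqref{eq:taylor}, the right side is
$-\mu zy-\nu yz-\partial g_1$. Since $\partial(y^2)=zy+yz$, Equation
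\eqref{eq:n} turns this into
\[
(\kappa+\mu)zy+(\kappa+\nu)yz+\partial n=0 .
\]
Here $zy=yz-w$, and both $w$ and $\partial n$ lie in $Ry^2+N$. So the
coefficient of $yz$ gives the first of the following equations, and what
remains is the second:
\begin{equation}\label{eq:key}
\mu+\nu=-2\kappa,\qquad \lambda w=-\partial n=-sz-t\,\partial z .
\end{equation}
If $\lambda=0$, this is (a). If $\lambda\ne0$ and $\delta=0$, then
$w\in\partial N\subseteq N$, so $\kappa=0$ and $\nu=-\mu$, which is (b).

Whenever $\delta\neq0$, Equations \eqref{eq:dz}, \eqref{eq:wN},
\eqref{eq:hasse} and \eqref{eq:key} give $\kappa=\delta\gamma_3$ and
\begin{equation}\label{eq:nexplicit}
n=w+\gamma_3g+(g'-2\delta\gamma_3^2x+\beta\gamma_3)y
-(3\gamma_3x+\gamma_2+\nu\gamma_3)z .
\end{equation}
If also $\lambda\neq0$, then the $y^2$-terms in \eqref{eq:key} show that
$t=0$. Thus $w=\theta z$ with $\theta=-s/\lambda\in R$, and the $z$- and
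$y$-terms in \eqref{eq:nexplicit} read
\begin{equation}\label{eq:theta}
\theta=3\gamma_3x+\gamma_2+\nu\gamma_3,\qquad
-\lambda\theta=g'-2\delta\gamma_3^2x+\beta\gamma_3 .
\end{equation}
Comparing coefficients of $x^2$ in the second equation gives
$3\gamma_3=0$. Hence $\theta\in K$, which is (c).
\end{proof}

\section{Proof of Theorem \ref{thm:class}}\label{sec:class}

We first record how to recognize family (1).

\begin{lemma}\label{lem:ore}
Let $x_1,x_2,x_3$ be the coordinates in some order, and put $S_1=K[x_1]$
and $S_2=\sum_jS_1x_2^j$. If $[x_2,x_1]\in S_1x_2+S_1$ and
$[x_3,x_1],[x_3,x_2]\in S_2x_3+S_2$, then $A$ is in family {\rm(1)}.
\end{lemma}

\begin{proof}
The elements $v\in S_1$ with $x_2v\in S_1x_2+S_1$ form a subalgebra
containing $x_1$. So $x_2v=\sigma_2(v)x_2+\delta_2(v)$ for all
$v\in S_1$, with $\sigma_2(v),\delta_2(v)\in S_1$, and $S_2$ is a
subalgebra. As the powers of $x_2$ are left $S_1$-independent,
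$\sigma_2$ is an endomorphism and $\delta_2$ is a $\sigma_2$-derivation.
The two summands of $[x_2,v]=(\sigma_2(v)-v)x_2+\delta_2(v)$ involve
different ordered monomials, so \eqref{eq:deg} shows that
$\sigma_2-\mathrm{id}$ lowers degrees. It is thus locally nilpotent, and
$\sigma_2$ is bijective. The same argument applies to $S_2$ and $x_3$.
Compatibility with the weights $a,b,c$ is \eqref{eq:deg}.
\end{proof}

In Case I the lemma applies to the order $(x,y,z)$. In Case II it is
enough, by Lemma \ref{lem:weights}, to find coordinates satisfying one
of the listed sets of relations. Put $\ell=(\mu+\nu)x+\beta$, so that
\[
\partial z=\delta y^2+\ell y-\nu z+g .
\]
In each subcase we adjust the coordinates first and then apply
Proposition \ref{prop:tri}.

\subsection{Subcase 1: $\delta=0$, $\ell=0$}
If $\kappa=0$, then $w\in N$ and Lemma \ref{lem:ore} applies to the
order $(x,z,y)$. Otherwise (a) holds with $\mu=\nu\ne0$, so $\ell=0$
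forces $\chr K=2$. With $\epsilon=\kappa$ we have
$\partial z=\epsilon z+g$ and $0=\partial n=(s+\epsilon t)z+tg$. If
$g=0$, then $s=\epsilon t$ and \eqref{eq:n} gives family (10). If
$g\ne0$, then $s=t=0$. Since $\partial^kz\in\epsilon^kz+R$, Equations
\eqref{eq:hasse} and \eqref{eq:n} then give family (9).

\subsection{Subcase 2: $\delta=0$, $\ell\ne0$}
Write $g=\ell v+\zeta$ with $v\in R$ and $\zeta\in K$, taking $\zeta=0$
if $\ell$ is constant. The letters $y,z$ appear at most once in total in
each monomial of $[x,y]$ and $[x,z]$, and at most twice in each monomial
of $[y,z]$. By Lemma \ref{lem:weights} we may raise $b$ and $c$ by the
same amount until $b\ge\deg v$, and then replace $y$ by $y+v$. Now
$g=\zeta$ and $g_1=0$.

In (b) we have $\ell=\beta$, $g=0$, $w=n$ and $\lambda=\nu$, so
\eqref{eq:key} becomes
\[
\nu(r+sy+tz)=-sz-t(\beta y-\nu z).
\]
This gives $s=0$, then $t=0$ and $r=0$. Hence $w=0$ and Lemma
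\ref{lem:ore} applies to the order $(y,z,x)$.

In (a), the equation $sz+t\,\partial z=0$ gives $s=t=0$, so
\[
\partial z=\mu(xy+yx)+\beta y+\zeta,\qquad w=r-\mu y^2 .
\]
If $\mu=0$ or $\chr K=2$, then $\ell$ is constant and $\zeta=0$, and we
are in family (2) or (8). Otherwise the coordinates
$-x/\mu-\beta/(2\mu^2)$, $y$, $-z/\mu$ satisfy the relations of family
(4).

\subsection{Subcase 3: $\delta\ne0$}
Put $\alpha=-\nu$. Replacing $x,y$ by $x/\alpha,\alpha y$ when
$\alpha\neq0$, we may assume that $\alpha\in\{0,1\}$. If $\chr K\ne2$,
we also replace $y$ by $y+\beta/(2\delta)$ and so assume that $\beta=0$.
Both changes preserve \eqref{eq:wN}. Since $\kappa=\delta\gamma_3$,
Equation \eqref{eq:key} gives
\[
\partial z=\delta y^2+\alpha z-2\delta\gamma_3xy+\beta y+g,
\qquad \lambda=\delta\gamma_3-\alpha .
\]
In (a) we have $\alpha=\delta\gamma_3$, and again $s=t=0$. Solving
\eqref{eq:nexplicit} for $w$ gives family (3), or family (6) if
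$\chr K=2$. Here $u=r-\gamma_3g$ is at most quartic because
$\deg w\le a+2b-2<5a$.

In (c), Equation \eqref{eq:theta} amounts to
\[
3\gamma_3=0,\qquad\theta=\gamma_2-\alpha\gamma_3,\qquad
2\gamma_2=2\delta\gamma_3^2,\qquad\gamma_1+\beta\gamma_3=-\lambda\theta .
\]
If $\chr K=3$, then $\gamma_2=\delta\gamma_3^2$,
$\theta=\gamma_3\lambda$ and $\gamma_1=-\gamma_3\lambda^2$, which is
family (5). If $\chr K=2$, then $\gamma_3=0$, $\lambda=\alpha=1$ and
$\gamma_1=\gamma_2=\theta$, which is family (7). In all other
characteristics $\gamma_3=\gamma_2=\gamma_1=\theta=0$, and Lemma
\ref{lem:ore} applies to the order $(y,z,x)$. This proves Theorem
\ref{thm:class}.\qed

\section{Etingof's question in three variables}\label{sec:PI}

Order the monomials $x^iy^jz^k$ by weight, breaking ties
lexicographically. The \emph{exponent} of a nonzero element of $A$ is
the triple $(i,j,k)$ of its largest monomial. It can be read off from
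the symbol, so exponents add under multiplication. Elements with
distinct exponents are linearly independent, and by Gaussian elimination
every finite-dimensional subspace has a basis with distinct exponents.
Call elements of $A$ \emph{independent} if their exponents are linearly
independent over $\mathbb Q$.

In characteristic $p$ we have $\ad_{v^q}=(\ad_v)^q$ for each power $q$
of $p$. Let $k_p$ be the largest power of $p$ dividing $k\geq1$. Taking
$v=Z^{k/k_p}$ and applying \eqref{eq:deg} $k_p$ times, we obtain
\begin{equation}\label{eq:drop}
\deg[X,Z^k]\le\deg X+k\deg Z-k_p\qquad(X,Z\in A).
\end{equation}
The average value of $k_p$ is unbounded, and this drives the next lemma.

\begin{lemma}\label{lem:count}
Suppose that $\chr K=p>0$. Let $C$ be a subalgebra of $A$ containing
independent elements $X,Y,Z$ with $XY=YX$. Then some $Z'\in C$ commutes
with $X$ and is such that $X,Y,Z'$ are independent.
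\end{lemma}

\begin{proof}
Put $e=\deg X+\deg Y+\deg Z$, $m=p^h$ and $M=em$, where $h$ is a large
integer. The elements $X^iY^jZ^k$ with $1\le i,j,k\le m$ lie in
$C\cap V_M$ and have distinct exponents. Extend them to a basis
$v_1,\dots,v_d$ of $C\cap V_M$ with distinct exponents, numbered so that
the degrees $d_l=\deg v_l$ are non-decreasing. Note that
$d\le(M+1)^3\le 8M^3$.

Set $q_l=k_p$ if $v_l$ is one of the chosen elements $X^iY^jZ^k$, and
$q_l=0$ otherwise; thus $q_l\le d_l$. Since
$[X,X^iY^jZ^k]=X^iY^j[X,Z^k]$, Equations \eqref{eq:deg} and
\eqref{eq:drop} give
\begin{equation}\label{eq:upper}
\deg[X,v_l]\le d_l+e-q_l\qquad(1\le l\le d).
\end{equation}
For each $0\leq i<h$, exactly $(1-1/p)m/p^i$ of the integers
$1\le k\le m$ have $k_p=p^i$. Hence
\[
\sum_lq_l=m^2\sum_{k=1}^mk_p\ge\frac{hm^3}{2}.
\]

Let $\rho$ be the dimension of the kernel of $\ad_X$ on $C\cap V_M$.
Then some $d-\rho$ of the elements $[X,v_l]\in C$ are linearly
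independent. The elements of $C$ of degree less than $d_l$ form a space
of dimension less than $l$, so the $l$-th smallest degree among these
$d-\rho$ elements is at least $d_l$. The sum of their degrees is
therefore at least $d_1+\dots+d_{d-\rho}\ge\sum_ld_l-\rho M$. The bounds
in \eqref{eq:upper} are non-negative, so the same sum is at most
$\sum_l(d_l+e-q_l)$. It follows that $\rho M\ge\sum_lq_l-ed$, and so
\[
\rho\ge\Bigl(\frac{h}{2e^3}-8e\Bigr)M^2>(M+1)^2
\]
once $h$ is large enough. The elements of the kernel have $\rho$
distinct exponents, all in $\{0,\dots,M\}^3$, and a plane contains at
most $(M+1)^2$ points of this set. So some element $Z'$ of the kernel
has its exponent outside the plane spanned by those of $X$ and $Y$.
\end{proof}

\begin{prop}\label{prop:criterion}
Suppose that $\chr K=p>0$. If one of the coordinates $X\in\{x,y,z\}$
commutes with an element $Y\in A\setminus K[X]$, then $A$ is PI.
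\end{prop}

\begin{proof}
After subtracting a polynomial in $X$ from $Y$, we may assume that the
largest monomial of $Y$ is not a power of $X$. Then $X,Y$ are
independent, and one of the coordinates completes them to an independent
triple. By Lemma \ref{lem:count} with $C=A$, the centralizer of $X$
contains an independent triple $X,Y,Z'$. Now apply the lemma with $C$
equal to this centralizer and with the roles of $X$ and $Y$ exchanged.
We obtain an independent triple $X,Y,Z$ of pairwise commuting elements.

Let $S$ be the commutative domain $K[X,Y,Z]$, let $F$ be its field of
fractions, and put $e=\deg X+\deg Y+\deg Z$. If $v_1,\dots,v_d\in A$ are
left linearly independent over $S$, then the $dm^3$ elements
$X^iY^jZ^kv_l$ with $1\le i,j,k\le m$ are linearly independent over $K$.
They lie in $V_{em+O(1)}$, which has dimension at most $(em+O(1))^3$.
Letting $m\to\infty$ gives $d\le e^3$. Thus $F\otimes_SA$ is a
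finite-dimensional $F$-vector space. It contains $A$, since $A$ is a
domain, and so the $F$-linear action of $A$ on it by right
multiplication is faithful. Hence $A$ embeds in a matrix ring over $F$
and is PI.
\end{proof}

It remains to supply the element $Y$. Only alternative (a) of
Proposition \ref{prop:tri} takes any work.

\begin{lemma}\label{lem:H}
In alternative {\rm(a)} of Proposition \ref{prop:tri}, some element of
$A\setminus K[x]$ commutes with $x$.
\end{lemma}

\begin{proof}
Since $\partial n=0$, we may assume that $n$ is a polynomial $u\in R$.
Then
\[
\partial z=\delta y^2+\mu(xy+yx)+\beta y+g,\qquad w=u-g_1-\mu y^2 .
\]
Expand $\partial(z^2)=z(\partial z)+(\partial z)z$ and use
$zxy+yxz=xyz+zyx=\partial(yxy)$. We find that
\[
H_0=z^2-2\mu\,yxy-\beta y^2-gy-yg
\quad\text{satisfies}\quad
\partial H_0=\delta(zy^2+y^2z).
\]
Each of $2\mu xy$, $\beta y$ and $g$ is part of the expansion of
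$\partial z$, and so has degree at most $a+c-1=2c-b$. Hence $H_0$ has
degree $2c$ and its symbol lies in $\bar z^2+K[\bar x,\bar y]$. If
$\delta=0$, then $H_0$ is the required element.

Suppose that $\delta\ne0$. We have $\partial(y^3)=zy^2+yzy+y^2z$ and
$[y,w]=y^2z-2yzy+zy^2$, while \eqref{eq:taylor} gives
$[y,w]=\partial(g_2-u_1)$. Therefore
\[
3(zy^2+y^2z)=2\partial(y^3)+[y,w]=\partial(2y^3+g_2-u_1),
\]
and $x$ commutes with
\[
H=3H_0-\delta(2y^3+g_2-u_1).
\]
By \eqref{eq:bounds} and the inequality $a\ge2$, the element
$u=w+g_1+\mu y^2$ has degree at most $a+2b-2$, and $g$ has degree at
most $2a+b-2$. So $u_1$ and $g_2$ have degree at most $3b-2$. Moreover
$3b\le2c$, because $b\le2a-2$. Thus the symbol of $H$ lies in
$3\bar z^2+K[\bar x,\bar y]$ if $\chr K\ne3$, and equals
$-2\delta\bar y^3$ if $\chr K=3$. In either case $H\notin K[x]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PI}]
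We verify the hypothesis of Proposition \ref{prop:criterion}. Observe
that if $v$ lies in a finite-dimensional $\ad_u$-stable subspace of $A$,
then the elements $[u^{p^i},v]=\ad_u^{p^i}(v)$ with $i\ge0$ are linearly
dependent, and so a non-constant polynomial in $u$ commutes with $v$.

In Case I, $\ad_x$ preserves the span of $y$ and $[x,y]$. In alternative
(b) of Case II, it preserves the span of $y$, $z$ and $g$. In both
situations $y$ commutes with a non-constant polynomial in $x$. In
alternative (c), $\ad_y$ preserves the span of $x$ and $z$, so $x$
commutes with a non-constant polynomial in $y$. Alternative (a) is Lemma
\ref{lem:H}. Hence $A$ is PI in every case.
\end{proof}

\end{document}
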